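# The delta method for functions of covariance operators by linear interpolation, with application to canonical correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cupidon, Gilliam, Eubank and Ruymgaart showed that analytic functions of a sample covariance operator are asymptotically Gaussian in the space of Hilbert–Schmidt operators. A short real-variable proof is given here. To examine one matrix entry of the linearization error, one subtracts from the function its chord through the two eigenvalues that belong to that entry. What remains is visibly quadratic in the perturbation. The argument identifies the derivative and bounds the remainder in a single step, and it needs only two derivatives of the function. The limit laws of the regularized functional canonical correlation and its variates are then deduced, with all the required perturbation results proved.

## 1. Introduction

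The subject of this paper is the limiting distribution of $\varphi(\widehat\Sigma)$, where $\widehat\Sigma$ is the sample covariance operator of data in a Hilbert space and $\varphi$ is a scalar function. Such operators arise whenever an inverse has to be regularized. A leading example is functional canonical correlation, whose sample version degenerates without smoothing (Leurgans *et al.* (1993)). Cupidon *et al.* (2007, Theorem 3.1) established a delta method for analytic $\varphi$. From it they obtained the asymptotics of the regularized canonical correlation and its variates (their Theorems 4.1–4.3).

The difficulty is that $\widehat\Sigma-\Sigma$ need not commute with the population covariance $\Sigma$. Cupidon *et al.* (2007) handle this by quoting a Fréchet expansion, proved in Gilliam *et al.* (2009); see also Rippl *et al.* (2016, Appendix B). In that approach, the function of the operator is written as a contour integral, the resolvent is expanded and bounded along the contour, and the linear term is evaluated by residues. The estimates must then be carried over to the Hilbert–Schmidt norm.

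There are also real-variable approaches. The formula for the derivative goes back to Daleckii and Krein (1956). For matrices, it can be checked on polynomials and extended by approximation (Bhatia (1997), Section V.3) or by interpolation on the whole spectrum (Horn and Johnson (1991), Section 6.6). The companion Lipschitz estimate in Hilbert–Schmidt norm is due to Birman and Solomyak; Bach *et al.* (2025) give an elementary proof. Closest to the present paper is the work of Coine *et al.* (2016), who use perturbation formulas for linear Schur multipliers to express the remainder, for matrices, as a bilinear Schur multiplier. Coine *et al.* (2019) and Le Merdy and Skripka (2020) treat infinite dimensions, in much greater generality, with multiple operator integrals.

The inequality in Lemma 3.1 below is a known consequence of that theory. What is offered here is its proof. For affine functions the delta method is exact, and for a *single matrix entry* one can reduce to that case by subtracting a chord. Rolle's theorem, the Cauchy–Schwarz inequality and Parseval's identity then finish the argument. No resolvents, operator integrals or approximations of $\varphi$ occur, and no first-order estimate has to be established beforehand.

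Section 2 fixes the notation, and Section 3 contains the complete proof of the delta method. Canonical correlations are treated in Section 4. Section 5 gives two examples and some comments. A short lemma on simple eigenvalues, used only in Section 4, is proved in the Appendix.

## 2. Notation and assumptions

Let $\mathbb H$ be a real separable Hilbert space and $\mathcal L(\mathrm{HS})$ the Hilbert space of its Hilbert–Schmidt operators. For a bounded operator $U$ and any orthonormal basis $(e_k)$,
$$
\|U\|_{\mathrm{HS}}^2=\sum_k\|Ue_k\|^2=\sum_{j,k}\langle Ue_k,e_j\rangle^2. \tag{2.1}
$$
With $\|\cdot\|$ denoting the operator norm, we also have
$$
\|U\|\le\|U\|_{\mathrm{HS}},\qquad \|V_1UV_2\|_{\mathrm{HS}}\le\|V_1\|\,\|U\|_{\mathrm{HS}}\,\|V_2\|. \tag{2.2}
$$

Let $X_1,X_2,\dots$ be independent copies of a random element $X$ of $\mathbb H$ with mean $\mu$, and assume that
$$
\mathbb E\|X\|^4<\infty. \tag{2.3}
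$$
Write $\overline X$ for the mean of the first $n$ observations, and put
$$
\Sigma=\mathbb E\,(X-\mu)\otimes(X-\mu),\qquad
\widehat\Sigma=\frac1n\sum_{i=1}^n(X_i-\overline X)\otimes(X_i-\overline X),\qquad
\widehat\Delta=\widehat\Sigma-\Sigma .
$$
The operator $\Sigma$ is not required to be injective. As in Cupidon *et al.* (2007), the probabilistic input is the central limit theorem of Dauxois *et al.* (1982): under (2.3),
$$
\sqrt n\,\widehat\Delta\xrightarrow{d}\mathcal G\qquad\text{in }\mathcal L(\mathrm{HS}), \tag{2.4}
$$
where $\mathcal G$ is centered Gaussian with the same covariance operator as $(X-\mu)\otimes(X-\mu)$.

A compact Hermitian operator $T$ has an orthonormal basis of eigenvectors, $Te_k=t_ke_k$. For a function $g$ that is bounded on the spectrum, $g(T)$ is defined by $g(T)e_k=g(t_k)e_k$. The map $g\mapsto g(T)$ is linear and multiplicative, and $\|g(T)\|=\sup_k|g(t_k)|$.

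If $\varphi$ is continuously differentiable on an interval containing the spectrum of $T$, denote the slopes of its chords and tangents by
$$
\varphi[a,b]=\frac{\varphi(b)-\varphi(a)}{b-a}\quad(a\ne b),\qquad \varphi[a,a]=\varphi'(a).
$$
For $U\in\mathcal L(\mathrm{HS})$, *define* $\varphi'_TU$ by its matrix entries:
$$
\langle(\varphi'_TU)e_k,e_j\rangle=\varphi[t_j,t_k]\,\langle Ue_k,e_j\rangle . \tag{2.5}
$$
The numbers $\varphi[t_j,t_k]$ are bounded, by the mean value theorem. Hence (2.1) shows that $\varphi'_T$ is a bounded linear map of $\mathcal L(\mathrm{HS})$ into itself.

## 3. The delta method for functions of the sample covariance operator

**Lemma 3.1.** *Let $\varphi$ be a real, twice continuously differentiable function on an interval $J$, with $|\varphi''|\le M$. Let $T$ and $\widetilde T=T+\Delta$ be compact Hermitian operators with spectra in $J$, where $\Delta\in\mathcal L(\mathrm{HS})$. Then*
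$$
\|\varphi(\widetilde T)-\varphi(T)-\varphi'_T\Delta\|_{\mathrm{HS}}\le\tfrac12M\,\|\Delta\|_{\mathrm{HS}}^2 . \tag{3.1}
$$

**Proof.** Let $W$ be the operator on the left, let $Te_k=t_ke_k$ as above, and fix $j$ and $k$. Let
$$
\ell(x)=\varphi(t_k)+\varphi[t_j,t_k](x-t_k)
$$
be the chord of $\varphi$ through $t_j$ and $t_k$, or the tangent if these points coincide. The error of linear interpolation has the familiar form
$$
\varphi(x)-\ell(x)=(x-t_j)\,q(x)\,(x-t_k),\qquad |q(x)|\le\tfrac12M,\quad x\in J. \tag{3.2}
$$
(Set $q=0$ at $t_j$ and $t_k$. At any other $x$, the equation defines $q(x)$. The function $y\mapsto\varphi(y)-\ell(y)-q(x)(y-t_j)(y-t_k)$ then has the three zeros $t_j,t_k,x$, counted with multiplicity, so Rolle's theorem gives $2q(x)=\varphi''(\xi)$ for some $\xi\in J$.)

Since $(\widetilde T-t_kI)e_k=\Delta e_k$, we have
$$
\ell(\widetilde T)e_k=\varphi(T)e_k+\varphi[t_j,t_k]\,\Delta e_k .
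$$
By (2.5), therefore, $\ell(\widetilde T)$ and $\varphi(T)+\varphi'_T\Delta$ have the same $(j,k)$ entry. Substituting $\widetilde T$ in (3.2) now gives
$$
\begin{aligned}
\langle We_k,e_j\rangle
&=\langle(\varphi-\ell)(\widetilde T)e_k,e_j\rangle\\
&=\langle q(\widetilde T)(\widetilde T-t_kI)e_k,(\widetilde T-t_jI)e_j\rangle
=\langle q(\widetilde T)\Delta e_k,\Delta e_j\rangle .
\end{aligned} \tag{3.3}
$$
Hence $|\langle We_k,e_j\rangle|\le\frac12M\|\Delta e_k\|\,\|\Delta e_j\|$ for all $j$ and $k$. Squaring, summing and using (2.1) yields (3.1). ∎

In Cupidon *et al.* (2007), $\varphi$ is analytic on
$$
D=\{z\in\mathbb C:\operatorname{dist}(z,[0,\|\Sigma\|])<\alpha/2\},\qquad\alpha>0 .
$$
Every such function satisfies the hypothesis of the next theorem with $\delta=\alpha/3$. If $\varphi$ takes complex values, $\varphi(T)$ and $\varphi'_TU$ are defined through its real and imaginary parts and act on the complexification of $\mathbb H$.

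**Theorem 3.1.** *Assume (2.3), and let $\varphi$ be twice continuously differentiable on $J=[0,\|\Sigma\|+\delta]$ for some $\delta>0$. Then*
$$
\|\varphi(\widehat\Sigma)-\varphi(\Sigma)-\varphi'_\Sigma\widehat\Delta\|_{\mathrm{HS}}=O_p(n^{-1}) \tag{3.4}
$$
*and*
$$
\sqrt n\,\{\varphi(\widehat\Sigma)-\varphi(\Sigma)\}\xrightarrow{d}\varphi'_\Sigma\mathcal G\qquad\text{in }\mathcal L(\mathrm{HS}). \tag{3.5}
$$
*The limit is centered Gaussian. If $\lambda_1,\lambda_2,\dots$ are the distinct eigenvalues of $\Sigma$ and $P_1,P_2,\dots$ the corresponding eigenprojections, it equals*
$$
\varphi'_\Sigma\mathcal G=\sum_j\varphi'(\lambda_j)P_j\mathcal GP_j+\sum_{j\ne k}\frac{\varphi(\lambda_k)-\varphi(\lambda_j)}{\lambda_k-\lambda_j}P_j\mathcal GP_k . \tag{3.6}
$$

**Proof.** By (2.4), $\|\widehat\Delta\|_{\mathrm{HS}}=O_p(n^{-1/2})$. Since $\widehat\Sigma$ is nonnegative, its spectrum lies in $J$ with probability tending to one. The value assigned to $\varphi(\widehat\Sigma)$ on the remaining event is immaterial. Lemma 3.1, applied to the real and imaginary parts of $\varphi$, gives (3.4).

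Thus the left side of (3.5) is $\varphi'_\Sigma(\sqrt n\,\widehat\Delta)+o_p(1)$. Because $\varphi'_\Sigma$ is bounded and linear, (2.4) and Slutsky's lemma give (3.5), with a centered Gaussian limit. Formula (3.6) is definition (2.5) with the entries grouped by eigenspaces, and the series converges in $\mathcal L(\mathrm{HS})$ by (2.1). ∎

**Remark 3.1.** Measurability needs no separate argument. Applied at each base point, Lemma 3.1 shows that $T\mapsto\varphi(T)-\varphi(\Sigma)$ is continuous in $\|\cdot\|_{\mathrm{HS}}$ on the Hermitian Hilbert–Schmidt operators with spectrum in $J$.

## 4. Limit laws for the regularized canonical correlation and variates

Let $\mathbb H=\mathbb H_1\oplus\mathbb H_2$ be an orthogonal decomposition, and write $U_{jk}:\mathbb H_k\to\mathbb H_j$ for the blocks of an operator $U$. For a fixed $\alpha>0$, the regularized squared principal canonical correlation is
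$$
\rho^2=\sup_{u_1\in\mathbb H_1\setminus\{0\},\;u_2\in\mathbb H_2\setminus\{0\}}
\frac{\langle u_1,\Sigma_{12}u_2\rangle^2}{\langle u_1,(\alpha I+\Sigma_{11})u_1\rangle\,\langle u_2,(\alpha I+\Sigma_{22})u_2\rangle}. \tag{4.1}
$$
Put $\varphi_p(x)=(\alpha+x)^{-p/2}$ for $p=1,2$. For $\{j,k\}=\{1,2\}$, define
$$
R_j=\varphi_1(\Sigma_{jj})\,\Sigma_{jk}\,\varphi_2(\Sigma_{kk})\,\Sigma_{kj}\,\varphi_1(\Sigma_{jj}). \tag{4.2}
$$
A hat will indicate that $\Sigma$ has been replaced by $\widehat\Sigma$.

With $K=\varphi_1(\Sigma_{11})\Sigma_{12}\varphi_1(\Sigma_{22})$, we have $R_1=KK^*$ and $R_2=K^*K$, so these operators are compact and nonnegative. The substitution $u_j=\varphi_1(\Sigma_{jj})f_j$ turns the ratio in (4.1) into $\langle f_1,Kf_2\rangle^2/(\|f_1\|^2\|f_2\|^2)$. Consequently, $\rho^2=\|K\|^2=\|R_j\|$ is the largest eigenvalue of $R_j$. In the same way, $\widehat\rho^{\,2}=\|\widehat R_j\|$.

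Fix $j$ and call the five factors in (4.2) $F_1,\dots,F_5$. Define bounded linear maps on $\mathcal L(\mathrm{HS})$ by
$$
L_1U=L_5U=(\varphi_1)'_{\Sigma_{jj}}U_{jj},\qquad L_2U=U_{jk},\qquad L_3U=(\varphi_2)'_{\Sigma_{kk}}U_{kk},\qquad L_4U=U_{kj},
$$
and set
$$
\Lambda_jU=\sum_{m=1}^5F_1\cdots F_{m-1}\,(L_mU)\,F_{m+1}\cdots F_5,\qquad \mathcal R_j=\Lambda_j\mathcal G . \tag{4.3}
$$
The centered Gaussian operators $\mathcal R_1$ and $\mathcal R_2$ are those in (4.6) and (4.12) of Cupidon *et al.* (2007).

**Theorem 4.1.** *Under (2.3), $\sqrt n(\widehat R_j-R_j)\xrightarrow{d}\mathcal R_j$ in $\mathcal L(\mathrm{HS})$, jointly for $j=1,2$.*

**Proof.** The functions $\varphi_p$ have bounded second derivatives on $[0,\infty)$. Hence
$$
\widehat F_m=F_m+L_m\widehat\Delta+W_m,\qquad\|W_m\|_{\mathrm{HS}}=O_p(n^{-1}),
$$
by Lemma 3.1 for $m=1,3,5$, and with $W_m=0$ for $m=2,4$. Multiply these five expressions. Apart from $R_j$ and the terms of $\Lambda_j\widehat\Delta$, every term contains either some $W_m$ or at least two factors of the form $L_m\widehat\Delta$. By (2.2),
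$$
\|\widehat R_j-R_j-\Lambda_j\widehat\Delta\|_{\mathrm{HS}}=O_p(n^{-1}),
$$
and the claim follows from (2.4). ∎

For the canonical quantities themselves, we make the same assumption as Cupidon *et al.* (2007):
$$
\rho^2\text{ is a simple eigenvalue of }R_j,\text{ with unit eigenvector }f_j^*,\qquad j=1,2. \tag{4.4}
$$
Let $\widehat f_j^*$ be a measurable unit eigenvector of $\widehat R_j$ for $\widehat\rho^{\,2}$, with its sign chosen so that $\langle\widehat f_j^*,f_j^*\rangle\ge0$. Let $A_j$ be the operator that vanishes at $f_j^*$ and equals $(\rho^2I-R_j)^{-1}$ on the orthogonal complement of $f_j^*$ in $\mathbb H_j$. Equivalently,
$$
A_j=\sum_{m\ge2}\frac{1}{\rho^2-\rho_{jm}}\,Q_{jm}, \tag{4.5}
$$
where the $\rho_{jm}$ are the other eigenvalues of $R_j$ (including zero, if it is one), the $Q_{jm}$ are their eigenprojections, and the series converges strongly.

**Theorem 4.2.** *Under (2.3) and (4.4), the following limits hold jointly for $j=1,2$:*
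$$
\sqrt n(\widehat\rho^{\,2}-\rho^2)\xrightarrow{d}\langle\mathcal R_jf_j^*,f_j^*\rangle\sim N(0,\sigma^2),\qquad\sigma^2=\mathbb E\langle\mathcal R_jf_j^*,f_j^*\rangle^2, \tag{4.6}
$$
$$
\sqrt n(\widehat f_j^*-f_j^*)\xrightarrow{d}A_j\mathcal R_jf_j^*\qquad\text{in }\mathbb H . \tag{4.7}
$$

**Proof.** Theorem 4.1 gives $\|\widehat R_j-R_j\|=O_p(n^{-1/2})$. By Lemma A.1,
$$
\widehat\rho^{\,2}-\rho^2=\langle(\widehat R_j-R_j)f_j^*,f_j^*\rangle+O_p(n^{-1}),\qquad
\widehat f_j^*-f_j^*=A_j(\widehat R_j-R_j)f_j^*+O_p(n^{-1}).
$$
Both leading terms are bounded linear functions of $\widehat R_j-R_j$, so the result follows from Theorem 4.1. ∎

## 5. Examples and comments

The constant in Lemma 3.1 cannot be improved. For $\varphi(x)=x^2$ we have $M=2$ and $W=\Delta^2$, so equality holds in (3.1) whenever $\Delta$ has rank one.

Formula (4.18) of Cupidon *et al.* (2007) has $\rho^2$ in the numerator where (4.5) has $1$. A two-dimensional example shows that the numerator should be $1$. For $r>0$ and $\epsilon\to0$, the leading unit eigenvector of
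$$
\begin{pmatrix}r&\epsilon\\ \epsilon&0\end{pmatrix}
$$
is $(1,\epsilon/r)+O(\epsilon^2)$, whereas the printed formula would give $(1,\epsilon)+O(\epsilon^2)$. With this correction, and with the sign of $\widehat f_j^*$ specified, (4.6) and (4.7) are their Theorems 4.2 and 4.3.

Away from the two nodes, the function $q$ in (3.2) is the second divided difference of $\varphi$ at $t_j,x,t_k$. Thus (3.3) is, entry by entry, the known remainder formula; compare Theorem 16 and Lemma 3 in the arXiv version of Coine *et al.* (2016). Subtracting the chord produces this formula directly. Although $q$ changes with $(j,k)$, its bound does not, and the Hilbert–Schmidt norm depends only on the absolute values of the entries. The argument is specific to that norm. It does not give the operator-norm expansion for arbitrary compact perturbations quoted in the appendix of Cupidon *et al.* (2007), and none of the limit theorems needs that expansion.

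## Appendix: Perturbation of a simple largest eigenvalue

The first-order formulas below are classical (Kato (1966), Dauxois *et al.* (1982)). They are derived here by the usual manipulation of the eigenvalue equation.

Let $R$ be compact, nonnegative and Hermitian, and suppose that $r=\|R\|$ is a simple eigenvalue with unit eigenvector $f$. By compactness, the remaining eigenvalues are bounded away from $r$. Hence the operator $A$ with $Af=0$ and $A=(rI-R)^{-1}$ on $f^\perp$ is bounded.

**Lemma A.1.** *Let $\widetilde R=R+\Delta$ be compact, nonnegative and Hermitian. Let $\widetilde f$ be any unit eigenvector of $\widetilde R$ for $\widetilde r=\|\widetilde R\|$ such that $c=\langle\widetilde f,f\rangle\ge0$. Then*
$$
|\widetilde r-r-\langle\Delta f,f\rangle|\le6\|A\|\,\|\Delta\|^2,\qquad
\|\widetilde f-f-A\Delta f\|\le10\|A\|^2\|\Delta\|^2 .
$$

**Proof.** Put $B=\Delta-(\widetilde r-r)I$. Since $|\widetilde r-r|\le\|\Delta\|$, we have $\|B\|\le2\|\Delta\|$. The eigenvalue equation for $\widetilde f$ reads $(rI-R)\widetilde f=B\widetilde f$. Taking the inner product with $f$, and separately applying $A$, gives
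$$
\langle B\widetilde f,f\rangle=0,\qquad\widetilde f-cf=AB\widetilde f . \tag{A.1}
$$
Since $0\le c\le1$, it follows that
$$
\tfrac12\|\widetilde f-f\|^2=1-c\le1-c^2=\|\widetilde f-cf\|^2\le4\|A\|^2\|\Delta\|^2 . \tag{A.2}
$$
In particular, $\|\widetilde f-f\|\le3\|A\|\,\|\Delta\|$. Using $Af=0$, we can rewrite (A.1) as
$$
\widetilde r-r-\langle\Delta f,f\rangle=\langle B(\widetilde f-f),f\rangle,\qquad
\widetilde f-f-A\Delta f=AB(\widetilde f-f)-(1-c)f .
$$
Inserting the bounds for $\|B\|$, $\|\widetilde f-f\|$ and $1-c$ completes the proof. ∎

## References

Bach, V., ter Elst, A.F.M. and Rehberg, J. (2025). The Birman–Solomyak theorem revisited: a novel elementary proof, generalisation, and applications. arXiv:2511.11058.

Bhatia, R. (1997). *Matrix Analysis*. New York: Springer.

Coine, C., Le Merdy, C., Potapov, D., Sukochev, F. and Tomskova, A. (2016). Resolution of Peller's problem concerning Koplienko–Neidhardt trace formulae. *Proc. London Math. Soc.* **113** 113–139. arXiv:1504.03843.

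Coine, C., Le Merdy, C., Skripka, A. and Sukochev, F. (2019). Higher order $\mathcal S^2$-differentiability and application to Koplienko trace formula. *J. Funct. Anal.* **276** 3170–3204. arXiv:1712.10289.

Cupidon, J., Gilliam, D.S., Eubank, R. and Ruymgaart, F. (2007). The delta method for analytic functions of random operators with application to functional data. *Bernoulli* **13** 1179–1194. arXiv:0711.4368.

Daleckii, Yu.L. and Krein, S.G. (1956). Integration and differentiation of functions of Hermitian operators and applications to the theory of perturbations (in Russian). *Voronezh. Gos. Univ. Trudy Sem. Funkcional. Anal.* **1** 81–105.

Dauxois, J., Pousse, A. and Romain, Y. (1982). Asymptotic theory for the principal component analysis of a vector random function: some applications to statistical inference. *J. Multivariate Anal.* **12** 136–154.

Gilliam, D.S., Hohage, T., Ji, X. and Ruymgaart, F. (2009). The Fréchet derivative of an analytic function of a bounded operator with some applications. *Int. J. Math. Math. Sci.* **2009**, Article ID 239025.

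Horn, R.A. and Johnson, C.R. (1991). *Topics in Matrix Analysis*. Cambridge: Cambridge Univ. Press.

Kato, T. (1966). *Perturbation Theory for Linear Operators*. Berlin: Springer.

Le Merdy, C. and Skripka, A. (2020). Higher order differentiability of operator functions in Schatten norms. *J. Inst. Math. Jussieu* **19** 1993–2016. arXiv:1901.05586.

Leurgans, S.E., Moyeed, R.A. and Silverman, B.W. (1993). Canonical correlation analysis when the data are curves. *J. Roy. Statist. Soc. Ser. B* **55** 725–740.

Rippl, T., Munk, A. and Sturm, A. (2016). Limit laws of the empirical Wasserstein distance: Gaussian distributions. *J. Multivariate Anal.* **151** 90–109. arXiv:1507.04090.
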